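\documentclass{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ra}{\Rightarrow}
\newcommand{\dic}{\vec\chi}
\newcommand{\diomega}{\vec\omega}
\let\le\leqslant
\let\ge\geqslant

\title{Clique Number of Tournaments: a Short Proof of NP-completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The clique number $\diomega(T)$ of a tournament $T$ is the least $k$ for which $T$ has a vertex ordering whose backward arcs form no clique on $k+1$ vertices. Aubian and Coulomb showed that deciding $\diomega(T)\le k$ is NP-complete for each fixed $k\ge3$, using a Ramsey-type construction and two gadgets checked by computer. We give a short proof that needs neither. It rests on two facts, each proved in a few lines. Three copies of $T$ arranged in a cycle have clique number at most $3$ exactly when $T$ is $2$-dicolourable. And $|V(T)|+2$ copies of $T$ can be assembled into a tournament with clique number exactly $\diomega(T)+1$.
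\end{abstract}

\tableofcontents

\section{Introduction}

The chromatic number $\chi(G)$ and the clique number $\omega(G)$ of a graph $G$ both have counterparts for tournaments. The first is the \emph{dichromatic number} $\dic(T)$, the fewest acyclic sets needed to cover the vertices of $T$. The second is defined through orderings. Once an ordering $\prec$ of $V(T)$ is chosen, the arcs pointing backward form an undirected graph $T^\prec$, called a \emph{backedge graph}, and the \emph{clique number} of $T$ is
\[
    \diomega(T)=\min\big\{\omega(T^\prec) \colon \prec \text{ ordering of } V(T)\big\}.
\]
This parameter goes back to Kim \cite{Kim}. It was taken up by Nguyen, Scott, and Seymour \cite{NSS} and by Aboulker, Aubian, Charbit, and Lopes \cite{AACL}.

\medskip

For graphs, exhaustive search tests $\omega(G)\le k$ in polynomial time when $k$ is fixed. The question of what happens for tournaments was raised in \cite{NSS}. The following answer first appeared in a preprint of Aubian \cite{Aubian}, and is the main theorem of Aubian and Coulomb \cite{AC}.

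\begin{theorem}[Aubian \& Coulomb \cite{Aubian,AC}]\label{thm:NP}
    Fix an integer $k\ge3$. It is NP-complete to decide, given a tournament $T$, whether $\diomega(T)\le k$.
\end{theorem}

Their proof has two parts. The first builds, for each $k$, a tournament with clique number $k$ in which every bipartition has a side with clique number $k$. This Ramsey-type object is used to force the relative order of some vertices, and then to pass from one value of $k$ to the next. The second part reduces 3-SAT to the case $k=3$, with two gadgets whose orderings are enumerated by computer.

Chen and Wang \cite{CW} have since settled the case $k=2$, by a short reduction from $2$-dicolourability of tournaments. For $k\ge3$ they refer to \cite{Aubian}. Feeding their result into the first part of the proof above gives the simplest earlier route to Theorem~\ref{thm:NP} that we know of. It avoids the computer, but still needs the Ramsey-type construction and the lemmas built on it.

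\medskip

In Section~\ref{sec:NP}, we replace both parts. We define a tournament $T^+$ made of $|V(T)|+2$ copies of $T$, and we also use the cyclic composition $\Delta(T,T,T)$ of three copies. We show that every tournament $T$ satisfies
\[
    \diomega(T^+)=\diomega(T)+1
    \qquad\text{and}\qquad
    \diomega\big(\Delta(T,T,T)\big)\le3 \iff \dic(T)\le2 .
\]
The equivalence gives the case $k=3$, and the identity gives all larger $k$. We also include the known proof that deciding $\dic(T)\le 2$ is NP-hard, so the only result taken for granted is the NP-hardness of $2$-colouring $3$-uniform hypergraphs.

To our knowledge the two statements are new, but they draw on earlier ideas. Bounding $\diomega$ from below by looking at the first vertex of an ordering comes from \cite{AACL}. Chen and Wang \cite{CW} use it to raise the clique number by one, placing a copy of $T$ in every in-neighbourhood of a circulant tournament. Their construction needs a numerical labelling of $T$ that exists only if $\diomega(T)=\dic(T)$, while ours applies to every $T$. The idea of starting from $2$-dicolourability, and of obtaining the two colours by cutting an ordering at a vertex, is also theirs. Lastly, the clique number of cyclic compositions is studied in \cite[Section 6]{AC} and \cite{CW} for blocks with $\diomega=\dic$. The essential case of our equivalence is a different one, namely $\diomega(T)=2<\dic(T)$.

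\medskip

Section~\ref{sec:open} closes with two questions.

\section{Definitions and Notations}

All tournaments are finite and non-empty, and all orderings are total.

\paragraph{Tournaments}
For disjoint vertex sets $X$ and $Y$, the notation $X\Ra Y$ means that every arc between them is directed from $X$ to $Y$. Given disjoint tournaments $T_1,\dots,T_m$, we write $T_1\Ra\cdots\Ra T_m$ for their union, completed so that $T_i\Ra T_j$ whenever $i<j$. The tournament $\Delta(T,T,T)$ consists of three disjoint copies $A,B,C$ of $T$ with $A\Ra B\Ra C\Ra A$. We identify a copy with its vertex set.

\paragraph{Backedge graphs}
Let $\prec$ be an ordering of a tournament $T$. Two vertices $u\prec v$ are \emph{adjacent} in the backedge graph $T^\prec$ when the arc between them goes from $v$ to $u$. The words \emph{edge}, \emph{clique} and \emph{stable set} always refer to the backedge graph. We call $\prec$ an \emph{$\diomega$-ordering} if $\omega(T^\prec)=\diomega(T)$.

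\paragraph{Dicolouring}
A \emph{$k$-dicolouring} of $T$ is a colouring of its vertices with at most $k$ colours in which no directed cycle is monochromatic. Every stable set of a backedge graph is acyclic, as all its arcs go forward. Conversely, given a dicolouring, we may list the colour classes one after the other, each in topological order. Each class is then stable, so it meets any clique at most once. Hence $\diomega(T)\le\dic(T)$.

\section{Deciding the Clique Number of Tournaments is NP-complete}\label{sec:NP}

Subsection~\ref{subsec:tool} reduces Theorem~\ref{thm:NP} to the case $k=3$, which is treated in Subsection~\ref{subsec:three}.

\subsection{A tool to increase the clique number}\label{subsec:tool}

\begin{definition}\label{def:plus}
    Let $T$ be a tournament on $n$ vertices. Take $n+2$ disjoint copies $R,S,T_1,\dots,T_n$ of $T$, and let $r_1,\dots,r_n$ be the vertices of $R$, in any order. The tournament $T^+$ is obtained from
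    \[
        R\Ra S\Ra T_1\Ra\cdots\Ra T_n
    \]
    by reversing, for each $i$, all arcs between $r_i$ and $T_i$. See Figure~\ref{fig:plus}.
\end{definition}

\begin{figure}[ht]
    \centering
    \begin{tikzpicture}
        \draw[rounded corners] (0,0) rectangle (2.4,1);
        \draw[rounded corners] (3.2,0) rectangle (4.2,1);
        \draw[rounded corners] (5,0) rectangle (6,1);
        \draw[rounded corners] (8,0) rectangle (9,1);
        \node[circle,draw,inner sep=1pt] (a) at (.45,.5) {$r_1$};
        \node[circle,draw,inner sep=1pt] (b) at (1.95,.5) {$r_n$};
        \node at (1.2,.5) {$\cdots$};
        \node at (-.35,.5) {$R$};
        \node at (3.7,.5) {$S$};
        \node at (5.5,.5) {$T_1$};
        \node at (7,.5) {$\cdots$};
        \node at (8.5,.5) {$T_n$};
        \foreach \x in {2.8,4.6,6.35,7.65} \node at (\x,.5) {$\Ra$};
        \draw[-latex,thick,red] (5.5,1) to[bend right=35] (a);
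        \draw[-latex,thick,red] (8.5,0) to[bend left=25] (b);
    \end{tikzpicture}
    \caption{The tournament $T^+$. Each curved arrow stands for $T_i\Ra\{r_i\}$. All other arcs between copies go from left to right.}
    \label{fig:plus}
\end{figure}

The pattern of reversed arcs is that of the corona of two graphs \cite{FH}.

\begin{lemma}\label{lem:plus}
    For every tournament $T$, we have $\diomega(T^+)=\diomega(T)+1$.
\end{lemma}

\begin{proof}
    Let $k=\diomega(T)$. Every vertex of $T^+$ has a copy of $T$ among its in-neighbours: take $T_i$ for the vertex $r_i$, take $R$ for a vertex of $S$, and take $S$ for a vertex of any $T_i$. In any ordering, the first vertex is adjacent to all its in-neighbours, hence to a whole copy of $T$, and this copy contains a clique of size $k$. Thus $\diomega(T^+)\ge k+1$.

    Now list the copies in the order $R,S,T_1,\dots,T_n$, each following an $\diomega$-ordering. The only edges between distinct copies are those joining $r_i$ to $T_i$. So a clique that meets some $T_i$ lies in $T_i\cup\{r_i\}$, and any other clique lies in $R$ or in $S$. Thus $\diomega(T^+)\le k+1$.
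\end{proof}

\subsection{Dicolouring and NP-completeness}\label{subsec:three}

For the case $k=3$, we look at the first edge inside a copy instead of the first vertex.

\begin{lemma}\label{lem:delta}
    For every tournament $T$, we have $\diomega(\Delta(T,T,T))\le3$ if and only if $\dic(T)\le2$.
\end{lemma}

\begin{proof}
    Let $A\Ra B\Ra C\Ra A$ be the three copies of $T$. If $\dic(T)\le2$, dicolour $A$ with colours $1,2$, $B$ with colours $2,3$, and $C$ with colours $3,1$. A directed cycle either stays in one copy or meets all three, so it is not monochromatic. Hence $\diomega(\Delta(T,T,T))\le\dic(\Delta(T,T,T))\le3$.

    Conversely, let $\prec$ be an ordering of $\Delta(T,T,T)$ with no clique of size $4$. If no edge has both ends in the same copy, then $T$ is acyclic and we are done. Otherwise, choose such an edge $uv$, with $u\prec v$ and $v$ as early as possible. By symmetry, assume $u,v\in B$. The vertices of $A$ before $v$ form a stable set, by the choice of $v$. The vertices of $A$ after $v$ are adjacent to both $u$ and $v$, because $A\Ra B$. As there is no clique of size $4$, they form a stable set too. Hence $A$ is the union of two acyclic sets, and $\dic(T)\le2$.
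\end{proof}

The next lemma is due to Chen, Hu, and Zang \cite{CHZ}. We recall its proof, following Klingelhoefer and Newman \cite{KN}. It starts from a theorem of Lov\'asz \cite{Lovasz}: it is NP-hard to decide whether the vertices of a $3$-uniform hypergraph can be $2$-coloured with no monochromatic hyperedge.

\begin{lemma}[Chen, Hu, \& Zang \cite{CHZ}]\label{lem:two}
    It is NP-hard to decide, given a tournament $T$, whether $\dic(T)\le2$.
\end{lemma}

\begin{proof}
    Let $H$ be a $3$-uniform hypergraph with vertex set $V$ and hyperedges $e_1,\dots,e_m$. For each $j$, let $E_j$ be a directed triangle on three new vertices $x_j$, one for each $x\in e_j$. Let $C$ be one more directed triangle, and put an acyclic tournament on $V$. Build $T$ from $E_1\Ra\cdots\Ra E_m\Ra C\Ra V$ by reversing the arc between $x_j$ and $x$, for all $j$ and all $x\in e_j$.

    In a $2$-dicolouring of $T$, both colours appear on $C$. Since $x_j\to c\to x\to x_j$ for every $c\in C$, the vertices $x$ and $x_j$ have opposite colours. As $E_j$ is not monochromatic, neither is $e_j$.

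    Conversely, given a $2$-colouring of $V$ with no monochromatic hyperedge, give each $x_j$ the colour opposite to that of $x$, and use both colours on $C$. None of the triangles $E_1,\dots,E_m,C$ is monochromatic. Every other directed cycle uses a reversed arc, whose ends have opposite colours. Hence $\dic(T)\le2$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem~\ref{thm:NP}]
    The problem is in NP: an ordering is a certificate, checked by inspecting all sets of $k+1$ vertices. We prove NP-hardness by induction on $k$. The case $k=3$ follows from Lemmas~\ref{lem:delta} and~\ref{lem:two}. By Lemma~\ref{lem:plus}, we have $\diomega(T)\le k$ if and only if $\diomega(T^+)\le k+1$. Since $T^+$ is built from $T$ in polynomial time, hardness for $k$ implies hardness for $k+1$.
\end{proof}

\begin{remark}\label{rem:linear}
    Each use of $T^+$ roughly squares the number of vertices, whereas the reduction of \cite{AC} has linearly many vertices for each fixed $k$. This is easy to match. Fix a tournament $W$ with $\diomega(W)=k+1$, obtained by applying Definition~\ref{def:plus} $k$ times to a single vertex. In that definition, let $R$ and $S$ be copies of $W$, and keep one copy $T_i$ of $T$ for each vertex $r_i$ of $R$. The result has $|V(W)|\,(|V(T)|+2)$ vertices. By the proof of Lemma~\ref{lem:plus}, its clique number is at most $k+1$ if $\diomega(T)\le k$, and at least $k+2$ otherwise.
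\end{remark}

\section{Open Problems}\label{sec:open}

The linear construction of Remark~\ref{rem:linear} depends on $k$, and its constant grows very fast. We do not know whether this can be avoided.

\begin{problem}
    Are there a constant $c$ and a polynomial-time algorithm that turns every tournament $T$ into a tournament with at most $c\,|V(T)|$ vertices and clique number $\diomega(T)+1$?
\end{problem}

Our argument is polynomial only for fixed $k$. When $k$ is part of the input, Gutowski and Rams \cite{GR} showed that the problem for general digraphs is $\Sigma_2^P$-complete.

\begin{problem}[Gutowski \& Rams \cite{GR}]
    With $k$ part of the input, does deciding $\diomega(T)\le k$ remain $\Sigma_2^P$-complete on tournaments?
\end{problem}

\end{document}
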